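\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\Kbar}{\overline{K}}

\title[Linear disjointness of MZV's]{Linear disjointness of multiple zeta values with different constant fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thakur's multiple zeta values depend on a finite constant field. By computing $t$-motivic Galois groups, Matsuzuki proved that the families belonging to different constant fields are algebraically independent of one another. We give a short proof, which shows more: the algebras generated by these families are linearly disjoint. The proof combines Chang's version of the Anderson--Brownawell--Papanikolas criterion with a comparison of coefficients in one minimal linear relation. It uses no motives, Tannakian categories or algebraic groups.
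\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$. Each positive integer $l$ gives a function field counterpart $A_l:=\mathbb{F}_{p^l}[\theta]$ of the ring of integers, in which monic polynomials take the place of positive integers. An \textit{index} is a tuple $\mathbf{s}=(s_1,\dots,s_d)$ of positive integers; its \textit{depth} is $d$ and its \textit{weight} is $\wt(\mathbf{s}):=s_1+\cdots+s_d$. The corresponding multiple zeta value (MZV), due to Carlitz~\cite{Carlitz1935} in depth one and to Thakur~\cite{ThakurBook} in any depth, is
\[
\zeta_l(\mathbf{s}):=\sum_{\substack{a_1,\dots,a_d\in A_l\text{ monic}\\ \deg a_1>\cdots>\deg a_d}}\frac{1}{a_1^{s_1}\cdots a_d^{s_d}}.
\]
For all $l$, these values and the Carlitz periods $\tilde{\pi}_l$ (see \S\ref{ssAT}) lie in one field $\mathbb{C}_\infty$, the completion of an algebraic closure of $\mathbb{F}_p((1/\theta))$. We study their relations over the algebraic closure $\Kbar$ of $K:=\mathbb{F}_p(\theta)$ in $\mathbb{C}_\infty$.

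Much is known when $l$ is fixed. Chang and Yu~\cite{Chang2007} found all algebraic relations in depth one. Chang~\cite{Chang2014} showed that the algebra of MZV's is graded by weight, and a basis of each graded piece was established in \cite{Chang2023} and \cite{Im2024}.

When $l$ varies, the first result is the theorem of Denis~\cite{Denis1998} that $\tilde{\pi}_1,\tilde{\pi}_2,\dots$ are algebraically independent. Chang, Papanikolas and Yu~\cite{Chang2011} proved that the families of depth one values attached to different $l$ are independent of one another, and Matsuzuki~\cite{Matsuzuki2024} extended this to all depths. The purpose of this paper is to give a short proof of Matsuzuki's theorem in the following stronger form. Let $\mathcal{Z}_l$ be the $\Kbar$-algebra generated by $\tilde{\pi}_l$ and all the $\zeta_l(\mathbf{s})$.

\begin{Theorem}\label{main}
Let $l_1,\dots,l_r$ be distinct positive integers. Then the multiplication map
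\begin{equation}\label{EqMult}
\mathcal{Z}_{l_1}\otimes_{\Kbar}\cdots\otimes_{\Kbar}\mathcal{Z}_{l_r}\longrightarrow\mathbb{C}_\infty
\end{equation}
is injective. In particular, for any finite sets $I_1,\dots,I_r$ of indices,
\begin{multline}\label{EqTrdeg}
\trdeg_{\Kbar}\Kbar\big(\tilde{\pi}_{l_i},\,\zeta_{l_i}(\mathbf{s})\mid 1\leq i\leq r,\ \mathbf{s}\in I_i\big)\\
=\sum_{i=1}^r\trdeg_{\Kbar}\Kbar\big(\tilde{\pi}_{l_i},\,\zeta_{l_i}(\mathbf{s})\mid\mathbf{s}\in I_i\big).
\end{multline}
\end{Theorem}

Theorem 1.1 of \cite{Matsuzuki2024} is Equation \eqref{EqTrdeg} for $I_1=\cdots=I_r=I$, with $I$ closed under taking consecutive subtuples. The proof given there uses Papanikolas' Tannakian theory~\cite{Papanikolas2008} to turn transcendence degrees into dimensions of Galois groups. It then decomposes a Galois group as a direct product by an induction on unipotent radicals, which starts from Denis' theorem and splits into three cases.

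Underneath that theory lies the criterion of Anderson, Brownawell and Papanikolas~\cite{Anderson2004}, as refined by Chang~\cite{Chang2009}, which lifts linear relations among values to linear relations among power series. This criterion is the only transcendence result we use. What has to be shown is then that the series for different $l$ are linearly disjoint, and we do this by linear algebra. A minimal relation, regarded as a tensor, is an eigenvector of the Frobenius twist. Comparing coefficients shows that such an eigenvector is a pure tensor. But a nonzero pure tensor is not a relation, because a product of nonzero series is nonzero.

Several ingredients come from earlier work. Applying the criterion directly to monomials of MZV's, with the help of Kronecker products and powers of the series $\Omega_l$, is the method of Chang~\cite{Chang2014}. The passage to a common power of Frobenius and Lemma \ref{LemmaOmega} are taken from \cite{Chang2011}. Twisting a minimal relation is the classical device from Artin's proof of the independence of characters. The step we add is Lemma \ref{LemmaKey}. It replaces the computation of Galois groups, and the weights in its proof play the part that the action of a torus plays in \cite{Chang2011} and \cite{Matsuzuki2024}.

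Section \ref{SPreliminaries} states the criterion and the required properties of Anderson--Thakur series. In Section \ref{SProof} we treat an example, prove the linear disjointness of the series, and specialize to obtain Theorem \ref{main}.

\section{Preliminaries}\label{SPreliminaries}

Let $t$ be a new variable and put $F:=\Kbar(t)$. Let $\mathbb{T}\subset\mathbb{C}_\infty[[t]]$ be the ring of series converging on $|t|_\infty\leq1$, and let $\mathbb{L}\supset F$ be its fraction field. For $n\in\mathbb{Z}$, the \textit{$n$-fold twist}
\[
f=\sum c_kt^k\longmapsto f^{(n)}:=\sum c_k^{p^n}t^k
\]
is an automorphism of $\mathbb{T}$. It extends to $\mathbb{L}$, preserves $F$, and acts entrywise on matrices. By \cite[Lemma 3.3.2]{Papanikolas2008}, a consequence of Weierstrass preparation, we have for every $R\geq1$
\begin{equation}\label{EqFixed}
\{f\in\mathbb{L}\mid f^{(-R)}=f\}=\mathbb{F}_{p^R}(t)\subset F.
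\end{equation}
For a vector $\psi$ and a field $E$, we write $\langle\psi\rangle_E$ for the $E$-span of the entries of $\psi$.

\subsection{The ABP criterion}

\begin{Theorem}[{\cite[Proposition 3.1.3]{Anderson2004}, \cite[Theorem 1.2]{Chang2009}}]\label{ThmABP}
Let $R\geq1$, and let $\Phi\in\Mat_{n}(\Kbar[t])$ and $\psi\in\Mat_{n\times1}(\mathbb{T})$ satisfy $\psi^{(-R)}=\Phi\psi$. Assume that $\det\Phi$ vanishes neither at $t=0$ nor at any of the points $t=\theta^{p^{-kR}}$, $k\geq1$. Then the entries of $\psi$ are entire, and for every $\rho\in\Mat_{1\times n}(\Kbar)$ with $\rho\,\psi(\theta)=0$ there is $P\in\Mat_{1\times n}(\Kbar[t])$ with $P\psi=0$ and $P(\theta)=\rho$.
\end{Theorem}

\begin{Corollary}\label{CorDim}
Under these assumptions, $\dim_{\Kbar}\langle\psi(\theta)\rangle_{\Kbar}=\dim_F\langle\psi\rangle_F$.
\end{Corollary}

\begin{proof}
The rows $P$ with $P\psi=0$ form a submodule of $\Kbar[t]^n$ of rank $n-\dim_F\langle\psi\rangle_F$. It is a direct summand, since the quotient is torsion-free. Its image under $t\mapsto\theta$ therefore has dimension $n-\dim_F\langle\psi\rangle_F$. By the theorem, this image is the space of all $\Kbar$-linear relations among the entries of $\psi(\theta)$.
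\end{proof}

\subsection{Anderson--Thakur series and their monomials}\label{ssAT}

In this subsection we fix $l$ and put $q:=p^l$. After choosing a $(q-1)$-th root of $-\theta$, set
\[
\Omega_l:=(-\theta)^{-\frac{q}{q-1}}\prod_{k\geq1}\Big(1-\frac{t}{\theta^{q^k}}\Big),\qquad\tilde{\pi}_l:=\frac{1}{\Omega_l(\theta)}.
\]
(Other conventions change $\tilde{\pi}_l$ by a factor in $\mathbb{F}_q^\times$.) The series $\Omega_l$ is entire, is a unit of $\mathbb{T}$, and satisfies
\begin{equation}\label{EqOmega}
\Omega_l^{(-l)}=(t-\theta)\Omega_l.
\end{equation}

For each $s\geq1$, Anderson and Thakur (\cite[\S3.7]{Anderson1990}, \cite[\S2.4]{Anderson2009}) constructed a polynomial $H_{s-1}\in A_l[t]$ with the following two properties. First, its coefficients have absolute value less than $|\theta|_\infty^{sq/(q-1)}$. Second, for all $k\geq0$,
\[
h_{s,k}:=\frac{H_{s-1}^{(kl)}}{\prod_{j=1}^{k}(t-\theta^{q^j})^{s}}
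\quad\text{satisfies}\quad
h_{s,k}(\theta)=\Gamma_s\sum_{\substack{a\in A_l\text{ monic}\\ \deg a=k}}\frac{1}{a^s},
\]
where $\Gamma_s\in A_l\setminus\{0\}$ is a Carlitz factorial, independent of $k$. By the first property, $h_{s,k}\to0$ uniformly on $|t|_\infty\leq|\theta|_\infty$ as $k\to\infty$. Hence the \textit{Anderson--Thakur series}
\[
\mathcal{L}_{l,\mathbf{s}}:=\sum_{k_1>\cdots>k_d\geq0}h_{s_1,k_1}\cdots h_{s_d,k_d}\in\mathbb{T}
\]
converges on that disc, and the second property gives
\begin{equation}\label{EqValue}
\mathcal{L}_{l,\mathbf{s}}(\theta)=\Gamma_{s_1}\cdots\Gamma_{s_d}\,\zeta_l(\mathbf{s}).
\end{equation}
We have $(t-\theta)^sh_{s,k}^{(-l)}=h_{s,k-1}$ for $k\geq1$. Separating the terms with $k_d\geq1$ from those with $k_d=0$, and putting $\mathcal{L}_{l,\emptyset}:=1$, we get
\begin{equation}\label{EqL}
(t-\theta)^{\wt(\mathbf{s})}\mathcal{L}_{l,\mathbf{s}}^{(-l)}
=\mathcal{L}_{l,\mathbf{s}}+(t-\theta)^{s_d}H_{s_d-1}^{(-l)}\,\mathcal{L}_{l,(s_1,\dots,s_{d-1})}.
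\end{equation}

\begin{definition}
A \textit{monomial of level $l$} is an expression $m=\Omega_l^{-n}\mathcal{L}_{l,\mathbf{s}_1}\cdots\mathcal{L}_{l,\mathbf{s}_k}$ with $n,k\geq0$ and nonempty indices $\mathbf{s}_1,\dots,\mathbf{s}_k$. Its \textit{weight} is $\wt(m):=n+\wt(\mathbf{s}_1)+\cdots+\wt(\mathbf{s}_k)$. We denote by $\mathcal{A}_l\subset\mathbb{L}$ the $F$-span of the monomials of level $l$.
\end{definition}

The weight belongs to the expression; different expressions may define the same series. There are finitely many monomials of each weight.

\begin{Lemma}\label{LemmaTriangular}
Let $R$ be a positive multiple of $l$, and put
\[
\lambda:=\Omega_l^{(-R)}/\Omega_l=\prod_{k=0}^{R/l-1}\big(t-\theta^{p^{-kl}}\big).
\]
For every monomial $m$ of level $l$, the difference $\lambda^{\wt(m)}m^{(-R)}-m$ is a $\Kbar[t]$-linear combination of monomials of level $l$ and of weight less than $\wt(m)$.
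\end{Lemma}

\begin{proof}
For $R=l$, Equations \eqref{EqOmega} and \eqref{EqL} give the claim for each factor of $m$, and we multiply these identities. To pass from $R$ to $R+l$, twist the identity for $R$ by $-l$, multiply it by $(t-\theta)^{\wt(m)}$, and apply the case $R=l$ to each monomial.
\end{proof}

\section{Independence of MZV's with different constant fields}\label{SProof}

Fix distinct positive integers $l_1,\dots,l_r$ and a common multiple $R\geq1$. Write $\sigma f:=f^{(-R)}$, and let $\lambda_i:=\sigma(\Omega_{l_i})/\Omega_{l_i}$ be the polynomial of Lemma \ref{LemmaTriangular} for $l=l_i$. For $\mathbf{n}\in\mathbb{Z}^r$ we put
\[
\Omega^{\mathbf{n}}:=\Omega_{l_1}^{n_1}\cdots\Omega_{l_r}^{n_r},\qquad
\lambda^{\mathbf{n}}:=\lambda_1^{n_1}\cdots\lambda_r^{n_r},
\]
so that $\sigma(\Omega^{\mathbf{n}})=\lambda^{\mathbf{n}}\Omega^{\mathbf{n}}$. The distinctness of the $l_i$ enters only through the next lemma.

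\begin{Lemma}[{cf.\ \cite[proof of Lemma 4.2.1]{Chang2011}}]\label{LemmaOmega}
If $\Omega^{\mathbf{n}}\in F$, then $\mathbf{n}=0$.
\end{Lemma}

\begin{proof}
Suppose $\mathbf{n}\neq0$, and take the smallest $l_i$ with $n_i\neq0$. For each $k\geq0$, the integer $l_i+kR$ is divisible by $l_i$ and by no larger $l_j$. So $\Omega^{\mathbf{n}}$ has order $n_i\neq0$ at each of the infinitely many points $\theta^{p^{l_i+kR}}$, and it is not rational.
\end{proof}

\subsection{An example in depth one}

The following case shows the mechanism, and is not used later. Let $r=2$, $f:=\mathcal{L}_{l_1,(m)}$ and $g:=\mathcal{L}_{l_2,(n)}$ for positive integers $m$ and $n$. Assuming that $1,f,g$ are linearly independent over $F$, let us rule out a relation
\[
fg+\alpha f+\beta g+\gamma=0\qquad(\alpha,\beta,\gamma\in F).
\]
Applying $\lambda_1^m\lambda_2^n\sigma$ gives a relation of the same shape by Lemma \ref{LemmaTriangular}, and by our assumption it is the same relation. Comparing the terms that contain $g$, we find $\lambda_1^m\sigma(f+\beta)=f+\beta$. Thus $\sigma$ fixes $\Omega_{l_1}^m(f+\beta)$, and $f+\beta\in F^\times\Omega_{l_1}^{-m}$ by \eqref{EqFixed}. Likewise $g+\alpha\in F^\times\Omega_{l_2}^{-n}$. But the relation says that $(f+\beta)(g+\alpha)\in F$, which contradicts Lemma \ref{LemmaOmega}.

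\subsection{Construction of a triangular basis}

List the monomials of level $l_i$ in order of weight, with $\Omega_{l_i}^{-w}$ first among those of weight $w$. Delete each one that is an $F$-linear combination of its predecessors. The remaining monomials form a basis $B_i$ of $\mathcal{A}_{l_i}$, and every monomial of weight $w$ is a combination of elements of $B_i$ of weight at most $w$. By the choice of the order,
\begin{equation}\label{EqFirst}
\Omega_{l_i}^{-w}\in B_i\qquad\text{or}\qquad\Omega_{l_i}^{-w}\in\sum_{b\in B_i,\ \wt(b)<w}Fb.
\end{equation}

Put $T:=\mathcal{A}_{l_1}\otimes_F\cdots\otimes_F\mathcal{A}_{l_r}$. By Lemma \ref{LemmaTriangular}, $\sigma$ maps each $\mathcal{A}_{l_i}$ to itself. It therefore acts on $T$ by $\sigma(f_1\otimes\cdots\otimes f_r):=\sigma f_1\otimes\cdots\otimes\sigma f_r$; this action is additive and satisfies $\sigma(cx)=\sigma(c)\sigma(x)$ for $c\in F$. The tensors $b=b_1\otimes\cdots\otimes b_r$ with $b_i\in B_i$ form a basis $B$ of $T$, and we set
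\[
\wt(b):=(\wt(b_1),\dots,\wt(b_r))\in\mathbb{Z}_{\geq0}^r.
\]
These weights are partially ordered componentwise, and $\mathbf{v}<\mathbf{w}$ means $\mathbf{v}\leq\mathbf{w}$ and $\mathbf{v}\neq\mathbf{w}$. Applying Lemma \ref{LemmaTriangular} to each factor gives
\begin{equation}\label{EqTriangular}
\sigma b\in\lambda^{-\wt(b)}b+\sum_{b'\in B,\ \wt(b')<\wt(b)}Fb'.
\end{equation}
We say that $b\in B$ \textit{occurs} in $x\in T$ if its coefficient in $x$ is nonzero.

\subsection{Linear disjointness of the algebras of series}

\begin{Lemma}\label{LemmaKey}
Let $\mathbf{w}\in\mathbb{Z}_{\geq0}^r$. Every solution $x\in T$ of
\begin{equation}\label{EqEigen}
\sigma x=\lambda^{-\mathbf{w}}x
\end{equation}
is an $F$-multiple of $e_{\mathbf{w}}:=\Omega_{l_1}^{-w_1}\otimes\cdots\otimes\Omega_{l_r}^{-w_r}$.
\end{Lemma}

\begin{proof}
Let $x$ be a nonzero solution. Take any $b=b_1\otimes\cdots\otimes b_r$ occurring in $x$ whose weight $\mathbf{v}$ is maximal among those that occur, and let $c\in F^\times$ be its coefficient.

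\textit{The weight of $b$.} By \eqref{EqTriangular} and maximality, comparing the coefficients of $b$ in \eqref{EqEigen} gives $\sigma(c)\lambda^{-\mathbf{v}}=c\lambda^{-\mathbf{w}}$. So $\sigma$ fixes $c\,\Omega^{\mathbf{w}-\mathbf{v}}$, which lies in $F$ by \eqref{EqFixed}. Lemma \ref{LemmaOmega} yields $\mathbf{v}=\mathbf{w}$, and then $\sigma c=c$. Since this applies to every maximal weight, all basis elements occurring in $x$ have weight $\leq\mathbf{w}$.

\textit{The factors of $b$.} Write $x=\sum_\beta f_\beta\otimes\beta$ with $f_\beta\in\mathcal{A}_{l_1}$, where $\beta$ runs over the basis tensors of $\mathcal{A}_{l_2}\otimes_F\cdots\otimes_F\mathcal{A}_{l_r}$. Let $f$ be the coefficient of $b_2\otimes\cdots\otimes b_r$. Every $\beta$ with $f_\beta\neq0$ has weight $\leq(w_2,\dots,w_r)$. Hence, by \eqref{EqTriangular} for the last $r-1$ factors, comparing the coefficients of $b_2\otimes\cdots\otimes b_r$ in \eqref{EqEigen} gives
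\[
\lambda_2^{-w_2}\cdots\lambda_r^{-w_r}\,\sigma f=\lambda^{-\mathbf{w}}f,\qquad\text{that is,}\qquad\sigma f=\lambda_1^{-w_1}f.
\]
So $\sigma$ fixes $\Omega_{l_1}^{w_1}f\in\mathbb{L}$, and $f\in F\,\Omega_{l_1}^{-w_1}$ by \eqref{EqFixed}. On the other hand, the expansion of $f$ in the basis $B_1$ contains the term $cb_1$, and $b_1$ has weight $w_1$. By \eqref{EqFirst}, this forces $b_1=\Omega_{l_1}^{-w_1}$. The same argument applies to each factor, so $b=e_{\mathbf{w}}$.

We have shown that $e_{\mathbf{w}}$ is a basis element occurring in every nonzero solution. As $\sigma c=c$ and $\sigma e_{\mathbf{w}}=\lambda^{-\mathbf{w}}e_{\mathbf{w}}$, the element $x-ce_{\mathbf{w}}$ is a solution in which $e_{\mathbf{w}}$ does not occur. It is therefore zero.
\end{proof}

\begin{Theorem}\label{ThmSeries}
The multiplication map $\mu\colon T\to\mathbb{L}$ is injective.
\end{Theorem}

\begin{proof}
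Since $\mu$ commutes with $\sigma$, its kernel is an $F$-subspace stable under $\sigma$. Suppose that it is nonzero. Enumerate $B$ in order of the total weight $\wt(b_1)+\cdots+\wt(b_r)$. Choose a nonzero $x\in\ker\mu$ such that the last basis element $b$ occurring in $x$ comes as early as possible, and scale $x$ so that $b$ has coefficient $1$. Put $\mathbf{w}:=\wt(b)$. By \eqref{EqTriangular}, the element $\sigma x-\lambda^{-\mathbf{w}}x$ of $\ker\mu$ involves only basis elements that precede $b$, so it is zero. Lemma \ref{LemmaKey} gives $x=ce_{\mathbf{w}}$ with $c\in F^\times$. Then $\mu(x)=c\,\Omega^{-\mathbf{w}}\neq0$, a contradiction.
\end{proof}

\subsection{Specialization and proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Fix an integer $W\geq0$. Let $\psi_i$ be the column vector with entries $\Omega_{l_i}^Wm\in\mathbb{T}$, where $m$ runs, in order of weight, over all monomials of level $l_i$ and weight at most $W$. By Lemma \ref{LemmaTriangular}, $\sigma\psi_i=\Phi_i\psi_i$ for a lower triangular matrix $\Phi_i$ over $\Kbar[t]$ with diagonal entries $\lambda_i^{W-\wt(m)}$. The Kronecker products $\psi:=\psi_1\otimes\cdots\otimes\psi_r$ and $\Phi:=\Phi_1\otimes\cdots\otimes\Phi_r$ then satisfy $\sigma\psi=\Phi\psi$. The determinants of $\Phi_1,\dots,\Phi_r$ and $\Phi$ are products of powers of the $\lambda_i$, so they can vanish only at the points $\theta^{p^{-k}}$ with $0\leq k<R$. Thus Corollary \ref{CorDim} applies to $\psi$ and to each $\psi_i$. With Theorem \ref{ThmSeries} for the middle equality, we obtain
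\begin{equation}\label{EqDims}
\dim_{\Kbar}\langle\psi(\theta)\rangle_{\Kbar}=\dim_F\langle\psi\rangle_F=\prod_{i=1}^r\dim_F\langle\psi_i\rangle_F=\prod_{i=1}^r\dim_{\Kbar}\langle\psi_i(\theta)\rangle_{\Kbar}.
\end{equation}
The entries of $\psi(\theta)$ are the products of one entry from each $\psi_i(\theta)$. So \eqref{EqDims} says that multiplication is injective on the tensor product of the spaces $\langle\psi_i(\theta)\rangle_{\Kbar}$, and hence on that of the spaces $\tilde{\pi}_{l_i}^W\langle\psi_i(\theta)\rangle_{\Kbar}$. The latter space is spanned by the values $m(\theta)$ of the monomials of level $l_i$ and weight at most $W$. As $W$ grows these spaces increase, and by \eqref{EqValue} their union is $\mathcal{Z}_{l_i}$. This proves that \eqref{EqMult} is injective.

Finally, for each $i$ choose a transcendence basis $S_i$ of $\Kbar(\tilde{\pi}_{l_i},\,\zeta_{l_i}(\mathbf{s})\mid\mathbf{s}\in I_i)$ over $\Kbar$ among the given generators. The map \eqref{EqMult} embeds the polynomial ring $\Kbar[S_1]\otimes_{\Kbar}\cdots\otimes_{\Kbar}\Kbar[S_r]$ in $\mathbb{C}_\infty$. Hence the $S_i$ are disjoint and their union is algebraically independent. The field on the left of \eqref{EqTrdeg} is algebraic over $\Kbar(S_1\cup\cdots\cup S_r)$, so \eqref{EqTrdeg} follows.
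\end{proof}

Denis' theorem was not used. Given the transcendence of each $\tilde{\pi}_l$ (Wade~\cite{Wade1941}), it is the case $I_1=\cdots=I_r=\emptyset$ of \eqref{EqTrdeg}. The second property of the Anderson--Thakur polynomials served only to identify the values in \eqref{EqValue}. If at each level the $H_{s-1}$ are replaced by arbitrary elements of $\Kbar[t]$ obeying the same bound, as is allowed in \cite[\S3]{Matsuzuki2024}, the same proof gives Theorem \ref{main} with $\mathcal{L}_{l,\mathbf{s}}(\theta)$ in place of $\zeta_l(\mathbf{s})$.

\end{document}
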